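\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{mainA}[subsection]{Main Theorem (essential cuts)}
\newtheorem{mainB}[subsection]{Main Theorem (number of cells)}
\newtheorem{mainC}[subsection]{Main Theorem (arbitrary cuts)}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}
\def\Si{\Sigma}
\def\Ga{\Gamma}
\def\al{\alpha}
\def\be{\beta}
\def\bd{\partial}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}_2}
\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\LL{\mathcal{L}}
\def\M{\mathcal{M}}
\def\Mst{\mathcal{M}^{\mathrm{st}}}
\def\Ht{\widetilde{H}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Conf}{Conf}
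\DeclareMathOperator{\Lk}{Lk}

\begin{document}

\title{The Lego--Teichm\"uller game in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bakalov and Kirillov proved that the ways of assembling a surface from
spheres with holes are the vertices of a simply-connected $2$-complex of
local moves and relations. We extend this complex by local cells to a
contractible one. For stable surfaces and essential cuts, finitely many
kinds of cells suffice in each dimension, and we determine exactly which
surfaces must carry them. In particular, the cells of dimension $\le k$
need the first $\lfloor(3k-1)/2\rfloor$ levels of the Teichm\"uller
tower, and no fewer. We describe the lowest cells on each new surface
explicitly, and show that in genus $g\ge1$ with $n$ holes their least
possible number has order $n^{2g-1}$.
\end{abstract}

\maketitle

\section{Introduction}

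A compact oriented surface $\Si$ can be assembled from spheres with holes
in many ways. The Lego--Teichm\"uller game \cite{G,MS} asks for moves
that lead from any one assembly to any other, and for all relations among
these moves. Bakalov and Kirillov \cite{BK} found both: their markings,
moves and relations are the cells of a connected and simply-connected
$2$-complex $\M(\Si)$. The complex is useful because it is local. Its
cells arise by gluing from a short list of cells on standard surfaces.
Call $3g-3+n$ the \emph{level} of a surface of genus $g$ with $n$ holes.
If the building blocks are pairs of pants, the moves come from levels
$\le1$ and the relations from levels $\le2$. This is Grothendieck's
two-level principle.

There are relations among the relations, and so on, and they matter as
soon as a field theory takes values in a higher category. Can the game be
continued until the complex is contractible? Do finitely many local cells
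suffice in each dimension? Which surfaces carry them, and how many are
there? The first two levels suggest that $k$-cells should come from
levels $\le k$, and that each new surface should begin with a single
cell, as the five-holed sphere begins with the pentagon.

The other treatments of the game, which go back to Hatcher and Thurston
\cite{HT}, also stop in dimension two; see \cite{Ha,HLS,FG,BP} and the
recent paper \cite{BR}. The closest work in higher dimensions is that of
Steinebrunner \cite{S}. His lecture notes, based on work in progress
(partly with Barkan), filter the modular $\infty$-operad of surfaces by
genus and derive an obstruction theory for field theories. Our basic tool
is Harer's theorem on the curve complex \cite{H}, and we do not claim as
new the general idea that it controls such filtrations. Our aim is an
actual cell complex that obeys the gluing rules of \cite{BK}, with sharp
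bounds on the location and number of its cells.

We show that the first two questions have positive answers, and that
both of the guesses above are wrong. Put
\begin{equation}\label{enu}
\nu(g,n)=\begin{cases}
n-3,& g=0,\\
2g-2+n,& g\ge1,\ n\ge1,\\
2g-1,& n=0.
\end{cases}
\end{equation}
Suppose first that discs and annuli are not used as pieces. Then the
game extends to a contractible complex with finitely many kinds of cells
in each dimension. Its cells of dimension $\le k$ come from the surfaces
with $\nu\le k$, and none of these surfaces can be omitted (Main
Theorem~\ref{tA}). For example, the $3$-cells already require a surface
of level $4$. With discs and annuli allowed, we extend the complex
$\M(\Si)$ itself to a contractible one, using for the $k$-cells only
surfaces with $g=0$ or $\nu\le k$ (Main Theorem~\ref{tC}).

The cells that first appear on a surface correspond to generators of its
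Steinberg module, the reduced homology of the curve complex. Broaddus
\cite{Br} proved that this module is cyclic for $n\le1$, and Birman,
Broaddus and Menasco \cite{BBM} did so for $g=0$. Their method does not
apply when $g\ge1$ and $n\ge2$. In that case we give
$\binom{n+2g-2}{2g-1}$ explicit generators, using the inductive
description of the curve complex in \cite{BBP}. We also prove that this
number is optimal up to a factor depending only on $g$ (Main
Theorem~\ref{tB}). So the Steinberg module is not cyclic in general.

Two things are not achieved here. Apart from the lowest cells on each new
surface, the higher cells come from a finiteness argument and are not
listed. Also, finiteness and optimality are proved only for the game
without discs and annuli.

\section{Extended surfaces and cut systems}\label{ssurf}

\begin{definition}
As in \cite{BK}, an \emph{e-surface} is a compact oriented surface with a
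point marked on each boundary circle. Homeomorphisms preserve the
orientation and the set of marked points. The group $\Ga(\Si)$ consists
of the isotopy classes of self-homeomorphisms of $\Si$; its elements may
permute the boundary circles. A connected $\Si$ of genus $g$ with $n$
boundary circles has \emph{type} $(g,n)$ and \emph{level}
$\xi(\Si)=3g-3+n$, and we write $\nu(\Si)=\nu(g,n)$.
\end{definition}

Except in \ref{subunst}, \ref{tC} and Section~\ref{sunst}, all e-surfaces
are \emph{stable}, meaning that each component has negative Euler
characteristic. The group $\Ga(\Si)$ of a connected surface is an
extension of the mapping class group of the punctured surface by the
group $\Z^n$ of boundary twists. Hence it is finitely presented and of
type $FP_\infty$ (see \cite{H}).

\subsection{Cut systems}
A simple closed curve is \emph{essential} if it neither bounds a disc nor
is parallel to the boundary. A \emph{cut system} $C$ is a finite set of
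disjoint, pairwise non-isotopic essential curves. We do not require the
pieces to be planar. Choose a point on each cut and cut along $C$; this
gives a stable e-surface $\Si_C$. If $\Si$ is connected and
$C\ne\emptyset$, all components of $\Si_C$ have lower level than $\Si$.

Let $c',c''$ be the two boundary circles of $\Si_C$ that come from
$c\in C$. The elements $t_{c'}t_{c''}^{-1}$, where $t$ denotes a Dehn
twist, generate a subgroup
\[
K_C\cong\Z^C\subset\Ga(\Si_C).
\]
These are exactly the classes induced by those homeomorphisms of $\Si$
that preserve $C$ with its chosen points and are isotopic to the identity
\cite[Theorem~3.18]{FM}. Thus the isotopy class of $C$ determines $\Si_C$
up to a homeomorphism which is canonical modulo $K_C$.

The \emph{curve complex} $\C(\Si)$ has a simplex $\Delta^C$ for each
isotopy class of nonempty cut systems $C$. The link of $C$ is the join of
the curve complexes of the components of $\Si_C$. We regard the empty
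complex as a sphere of dimension $-1$.

\begin{theorem}[{Harer \cite[Theorems 3.5 and 4.1]{H}}]\label{tharer}
For connected $\Si$, the complex $\C(\Si)$ is homotopy equivalent to a
wedge of spheres of dimension $\nu(\Si)-1$, and the \emph{Steinberg
module} $\St(\Si)=\Ht_{\nu(\Si)-1}(\C(\Si);\Z)$ is nonzero.
\end{theorem}

We denote by $r(g,n)\ge1$ the least number of generators of $\St(\Si)$ as
a $\Z\Ga(\Si)$-module.

\begin{lemma}\label{lineq}
Let $D$ be a nonempty cut system on a connected surface $\Si$, with
pieces $\Si_a$. Then $\sum_a\nu(\Si_a)+|D|\ge\nu(\Si)$.
\end{lemma}

\begin{proof}
Write $\nu(\Si)=-\chi(\Si)+\epsilon$, where $\epsilon=-1,0,1$ in the
three cases of \eqref{enu}. Suppose that $p$ pieces are planar and $q$
are not, and let $b=|D|-p-q+1$ be the first Betti number of the dual
graph. Every piece has boundary, so $\sum_a\nu(\Si_a)=-\chi(\Si)-p$.
The assertion therefore reads $b+q\ge\epsilon+1$.

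This is clear if $g=0$, and $b+q\ge1$ whenever $g\ge1$. Let $\Si$ be
closed, so that $g\ge2$. If $b=0$, the dual graph has at least two
leaves, and they are nonplanar by stability. If $b=1$, then $q\ge1$. In
all cases $b+q\ge2$.
\end{proof}

\section{Lego complexes and the main theorems}\label{slego}

The following definition states the propagation rules of \cite{BK} for
cells of any dimension.

\begin{definition}\label{dlego}
A \emph{Lego complex} $\LL$ consists of a CW complex $\LL(\Si)$ for every
e-surface $\Si$ and a \emph{gluing map}
$\gamma_C\colon\LL(\Si_C)\to\LL(\Si)$ for every cut system $C$, subject
to three conditions.
\begin{enumerate}
\item[(L1)] Isotopy classes of homeomorphisms act functorially, by
homeomorphisms that permute cells, and
$\LL(\Si_1\sqcup\Si_2)=\LL(\Si_1)\times\LL(\Si_2)$. The gluing maps
commute with homeomorphisms and disjoint unions,
$\gamma_\emptyset=\mathrm{id}$, and gluing in two stages is the same as
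gluing at once.
\item[(L2)] For connected $\Si$, call an open cell of $\LL(\Si)$
\emph{simple} if it is not in the image of any $\gamma_C$ with
$C\neq\emptyset$. The group $\Ga(\Si)$ permutes the simple cells freely.
\item[(L3)] The map $\gamma_C$ sends each product of simple cells, one on
each component of $\Si_C$, homeomorphically onto an open cell. Every cell
arises in this way. The cell determines $C$ up to isotopy, and the
product up to $K_C$.
\end{enumerate}
We call $\LL$ \emph{$k$-connected} or \emph{contractible} if every
$\LL(\Si)$ is so; $(-1)$-connected means nonempty. We say that $\LL$ has
\emph{finite type} if each connected surface carries finitely many orbits
of simple cells in each dimension.
\end{definition}

For example, the product of two simple edges is the square which says
that moves with disjoint supports commute.

\subsection{The boundary}\label{subbd}
Let $\Si$ be connected. Denote by $\LL_C\subset\LL(\Si)$ the image of
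$\gamma_C$. It is the subcomplex of cells whose cut system contains $C$,
so $\LL_C=\bigcap_{c\in C}\LL_c$.

For $D\supset C$, the group $K_D=K_C\times K_{D\setminus C}$ acts freely
on products of simple cells on $\Si_D$. By (L3), it follows that $K_C$
acts freely on the cells of $\LL(\Si_C)$, and that
\begin{equation}\label{equot}
\LL_C=\LL(\Si_C)/K_C .
\end{equation}
The union $\bd\LL(\Si)=\bigcup_c\LL_c$ consists of all cells that are not
simple.

Lego complexes can therefore be built by induction on the level. Suppose
that $\LL$ is given on all levels below $\xi(\Si)$. The complexes
\eqref{equot} with $C\ne\emptyset$, glued along the inclusions
$\LL_D\subset\LL_C$ for $D\supset C$, form a complex $\bd\LL(\Si)$ with
an action of $\Ga(\Si)$. To define $\LL$ on the type of $\Si$, we attach
any free $\Ga(\Si)$-orbits of cells to $\bd\LL(\Si)$, and transport the
result to the other surfaces of that type.

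\subsection{The complex $\Mst$}\label{subM}
This is the version of the game in which all pieces are pairs of pants
(compare \cite[\S5]{BK} and \cite{BR}). Each of the following cells is
given on a standard surface and generates a free orbit.
\begin{description}
\item[Vertices] The markings without cuts of a pair of pants, that is,
the isotopy classes of its homeomorphisms with the standard one.
\item[Edges] The moves of \cite{BK}. These are the rotation $Z$ and the
braiding $B$ on type $(0,3)$; the move $A$ on type $(0,4)$, which
replaces the cut by one meeting it twice; and the move $S$ on type
$(1,1)$, which replaces the cut by one meeting it once.
\item[Relations] On types $(0,3)$, $(0,4)$ and $(1,1)$, any finite set of
relations that makes these three complexes simply-connected. On types
$(0,5)$ and $(1,2)$, closed edge paths whose underlying pants
decompositions run through Hatcher's cycles (5A) and (6AS) \cite{Ha}, one
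for each cycle up to homeomorphism.
\end{description}
The last relations play the roles of the pentagon and of the relation for
$g=1$, $n=2$ in \cite{BK}. We check in \ref{subsmall} that such choices
exist; nothing depends on which are made. The five types that occur are
exactly those with $\nu\le2$.

\begin{mainA}\label{tA}
There is a contractible Lego complex $\M^\infty$ with the same
$2$-skeleton as $\Mst$ and with the following properties.
\begin{enumerate}
\item In each dimension it has finitely many simple cells up to
homeomorphism.
\item A surface of type $(g,n)$ carries a simple $k$-cell only if
$\nu(g,n)\le k$.
\end{enumerate}
Conversely, in any $(k-1)$-connected Lego complex, $k\ge0$, every
connected surface $\Si$ with $\nu(\Si)\le k$ carries a simple cell of
dimension $\nu(\Si)$.
\end{mainA}

The proof occupies Sections~\ref{sbd} and~\ref{spfA}.

\begin{corollary}
For $k\ge1$, there is a $(k-1)$-connected Lego complex with all simple
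cells on levels $\le\ell$ if and only if $\ell\ge\lfloor(3k-1)/2\rfloor$.
\end{corollary}

\begin{proof}
The simple cells of $\M^\infty$ of dimension $\le k$ generate a
$(k-1)$-connected Lego complex. So we need the largest level of a type
with $\nu\le k$. In genus zero $\xi=\nu$. For $g,n\ge1$ we have
$\xi=\nu+g-1$ and $2g-1\le\nu$. The type $(g,0)$ has the same $\nu$ as
$(g,1)$ and a lower level. Hence the maximum is
$k+\lfloor(k+1)/2\rfloor-1=\lfloor(3k-1)/2\rfloor$, attained for
$g=\lfloor(k+1)/2\rfloor$ and $n=k-2g+2$.
\end{proof}

These bounds are $1,2,4,5,7,8,\dots$; the first two are Grothendieck's.

\begin{mainB}\label{tB}
\hfill
\begin{enumerate}
\item In any $(k-1)$-connected Lego complex, a surface of type $(g,n)$
with $\nu=\nu(g,n)\le k$ carries at least $r(g,n)$ orbits of simple
$\nu$-cells. The complex $\M^\infty$ can be chosen so that equality holds
for all types with $\nu\ge3$ at once.
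\item For every $g\ge1$ there is a constant $c_g>0$ such that, for all
$n\ge1$,
\[
c_g\binom{n+2g-2}{2g-1}\ \le\ r(g,n)\ \le\ \binom{n+2g-2}{2g-1}.
\]
One can take $c_1=5/48$. The upper bound is realized by the explicit
spheres of Theorem~\ref{tgen}.
\end{enumerate}
\end{mainB}

In the remaining cases, $g=0$ or $n=0$, one has $r(g,n)=1$, with the dual
of the boundary of an associahedron as generator \cite{Br,BBM}. Part~(1)
is proved in Section~\ref{spfA}, and part~(2) in Sections~\ref{sgen}
and~\ref{slow}.

\subsection{Discs and annuli}\label{subunst}
To treat the original complex $\M(\Si)$, we allow unstable surfaces,
excluding only those with a closed sphere or closed torus as a component.
A cut system may now be any finite family of disjoint simple closed
curves. As before, $K_C\subset\Ga(\Si_C)$ consists of the classes induced
by homeomorphisms of $\Si$ that preserve $C$ with its points and are
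isotopic to the identity. With these changes, (L1)--(L3) define an
\emph{unrestricted} Lego complex.

The complex $\M(\Si)$ of \cite[\S4]{BK} is the $2$-skeleton of such a
complex. The simple vertices are the markings without cuts of the spheres
with holes, and the simple edges are the moves $Z,F,B,S$; they form free
orbits by the rigidity theorem of \cite[\S3]{BK}. Commutativity of
disjoint union gives the product squares, and the other relations are the
simple $2$-cells. We impose the cylinder axiom for simple moves only,
since its other instances are glued from these or are product squares,
and we disregard repetitions of a $2$-cell. All these simple cells lie on
surfaces of genus zero or of types $(1,1)$ and $(1,2)$.

\begin{mainC}\label{tC}
The complexes $\M(\Si)$ are the $2$-skeleta of a contractible
unrestricted Lego complex whose simple $k$-cells lie on surfaces with
$g=0$ or $\nu(g,n)\le k$.
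\end{mainC}

This is proved in Section~\ref{sunst}.

\section{The boundary of a Lego complex}\label{sbd}

As in \cite{BK}, we study a complex of markings by projecting it to a
complex of cuts. The fibers are not contractible: by \eqref{equot}, each
cut contributes a circle. (In \cite{BK} this circle is filled by the
relation $T'_c=T''_c$ between the twists on the two sides of a cut.) We
must show that these circles do no harm in low degrees.

\begin{proposition}\label{pbd}
Let $\Si$ be connected, put $\nu=\nu(\Si)$, and suppose that $\LL$ is
defined and contractible on all levels below $\xi(\Si)$. Then:
\begin{enumerate}
\item $\bd\LL(\Si)$ is $(\nu-2)$-connected.
\item $\Ht_{\nu-1}(\bd\LL(\Si))\cong\St(\Si)$ as $\Ga(\Si)$-modules.
\item If $\xi(\Si)\ge2$, then $\pi_1(\bd\LL(\Si))\cong\pi_1(\C(\Si))$. A
loop that runs successively through $\LL_{c_1},\dots,\LL_{c_m}$
corresponds to the edge loop $c_1,\dots,c_m$.
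\end{enumerate}
\end{proposition}

\begin{proof}
For a pair of pants both complexes are empty, so let $\xi(\Si)\ge1$. Put
\[
Y=\bigcup_{C\ne\emptyset}\LL_C\times\Delta^C\ \subset\
\bd\LL(\Si)\times\C(\Si).
\]
Both projections are equivariant. Over an open cell with cut system $C$,
the first projection is a product with fiber $\Delta^C$. It is therefore
a homotopy equivalence, by induction over the cells.

By \eqref{equot}, $\LL_C$ is an Eilenberg--MacLane space $K(\Z^C,1)$. For
$c\in C$, the inclusion $\LL_C\subset\LL_c$ lifts to a gluing map that is
equivariant for the projection $K_C\to K_c$, so it induces this
projection on $\pi_1$. Choose a homotopy equivalence
$f_c\colon\LL_c\to S^1$ for every curve $c$. Then
$(f_c)_{c\in C}\colon\LL_C\to(S^1)^C$ is a homotopy equivalence for every
$C$, and these maps strictly commute with the inclusions on the left and
the projections on the right. By the gluing lemma, applied over the
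skeleta of $\C(\Si)$, they give a homotopy equivalence over $\C(\Si)$,
\[
Y\longrightarrow J=\Bigl(\bigsqcup_{C\neq\emptyset}(S^1)^C\times
\Delta^C\Bigr)\big/\!\sim .
\]
Here $J$ is obtained from $\C(\Si)$ by replacing each vertex with a
circle and each simplex with the join of the corresponding circles.

We compute the homology of $J$ in the way usual for polyhedral joins.
Give $S^1$ one vertex and one edge. Then $J$ has a cell of dimension
$|C|-1+|D|$ for each pair $D\subset C$, where $D$ lists the circles whose
edge is used. Deleting a curve of $D$ lowers the dimension by two. Hence
the cellular differential only deletes curves of $C\setminus D$, and the
augmented chain complex splits according to $D$:
\begin{equation}\label{ehoch}
\Ht_i(J)\cong\Ht_i(\C(\Si))\oplus
\bigoplus_{D\ne\emptyset}\Ht_{i-2|D|}(\Lk D).
\end{equation}
The map $J\to\C(\Si)$ induces the projection to the first summand. By
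Theorem~\ref{tharer} and Lemma~\ref{lineq}, the summand of a nonempty $D$
with pieces $\Si_a$ is concentrated in degree
\[
\sum_a\nu(\Si_a)-1+2|D|\ \ge\ \nu-1+|D|\ \ge\ \nu .
\]
So the equivariant map $Y\to\C(\Si)$ is an isomorphism on reduced
homology in degrees $\le\nu-1$. This proves (2), and also (1) for
$\nu\le2$.

The base points of the circles embed $\C(\Si)$ in $J$ as a retract. The
$1$-skeleton of $J$ is that of $\C(\Si)$ with a loop added at each
vertex. If $\xi(\Si)\ge2$, every vertex has a neighbor, and its loop
contracts in the cone on that neighbor. This proves (3). For $\nu\ge3$,
part (1) now follows from the Hurewicz theorem.
\end{proof}

\section{Proof of the main theorem for essential cuts}\label{spfA}

We first prove an extension theorem for arbitrary Lego complexes, and
then check its hypothesis for $\Mst$. Finiteness will come from the
following standard lemma.

\begin{lemma}\label{lkill}
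Let a finitely presented group $\Ga$ of type $FP_\infty$ act on a CW
complex $X$, permuting the cells with finite stabilizers and with
finitely many orbits in each dimension. If $X$ is $(m-1)$-connected,
$m\ge0$, then it can be made $m$-connected by attaching finitely many
free orbits of $(m+1)$-cells.
\end{lemma}

\begin{proof}
For $m=0$, join a base vertex to a representative of each orbit of
vertices, and to its own translates by a finite set of generators.

For $m=1$, let $\widehat\Ga$ be the group of all lifts of elements of
$\Ga$ to the universal cover. It acts on the connected $1$-skeleton of
the cover with finite stabilizers and finitely many orbits, so it is
finitely generated. Since $\Ga=\widehat\Ga/\pi_1(X)$ is finitely
presented, $\pi_1(X)$ is the normal closure in $\widehat\Ga$ of finitely
many loops. Attach an orbit of discs along each of them.

For $m\ge2$, consider the exact sequence of cellular cycles and chains
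\[
0\to Z_m(X)\to C_m(X)\to\dots\to C_0(X)\to\Z\to0 .
\]
Each $C_i(X)$ is a finite sum of modules induced from rank one modules
over finite subgroups, so it has type $FP_\infty$. The same is true of
$\Z$, and hence of $Z_m(X)$ (see \cite[VIII.4]{Bro}). Thus
$\pi_m(X)=H_m(X)$ is a finitely generated module, and we attach one orbit
for each generator.
\end{proof}

\begin{theorem}\label{text}
Let $k\ge-1$, and let $\LL$ be a Lego complex such that each connected
$\Si$ satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $\LL(\Si)$ is $k$-connected;
\item[(b)] $\nu(\Si)\ge k+2$, and $\Si$ carries no simple cells.
\end{enumerate}
Then $\LL$ extends to a contractible Lego complex $\LL'$ by adding simple
cells of dimension $\ge k+2$, and of dimension $\ge\nu(\Si)$ in case
{\rm(b)}. In particular, $\LL$ is $k$-connected. If $\LL$ has finite
type, then $\LL'$ can be taken of finite type.

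In case {\rm(b)} with $\nu(\Si)\ge3$, the orbits of simple
$\nu(\Si)$-cells can be indexed by any given finite generating set of
$\St(\Si)$.
\end{theorem}

\begin{proof}
Suppose that $\LL'$ has been built on the levels below $\xi(\Si)$, and
put
\[
X=\bd\LL'(\Si)\cup_{\bd\LL(\Si)}\LL(\Si).
\]
All cells added so far have dimension $\ge k+2$, so $X$ and $\LL(\Si)$
have the same $(k+1)$-skeleton. In case (a), $X$ is therefore
$k$-connected. In case (b), $X=\bd\LL'(\Si)$ is $(\nu(\Si)-2)$-connected
by Proposition~\ref{pbd}. We obtain $\LL'(\Si)$ by killing the remaining
homotopy groups of $X$, one after another, with free orbits of cells.
These cells have the stated dimensions. In case (b) with
$\nu=\nu(\Si)\ge3$, the first group to be killed is
$\pi_{\nu-1}(X)=H_{\nu-1}(X)=\St(\Si)$, and any generating set can be
used.

For finite type, it remains to check that Lemma~\ref{lkill} applies to
$X$. There are finitely many orbits of cut systems $C$. The classes in
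$\Ga(\Si_C)$ that fix every boundary circle form a subgroup $P_C$ of
finite index, which acts on $\Si$. So in each dimension there are
finitely many orbits of cells with cut system $C$. In the stabilizer of
such a cell, a subgroup of finite index comes from $P_C$. An element of
$P_C$ that fixes the cell preserves a product of simple cells up to
$K_C$. By (L2) it lies in $K_C$, and is trivial in $\Ga(\Si)$. Thus the
stabilizer is finite.
\end{proof}

\subsection{The five small surfaces}\label{subsmall}
On a pair of pants the moves $Z$ and $B$ connect all markings, because
the rotation and the braiding generate the mapping class group
\cite[\S6]{BK}. So the markings over any fixed pants decomposition are
connected to each other. It follows that every closed path of Hatcher's
A- and S-moves lifts to a closed edge path. Since the Farey graph is
connected, it also follows that the complexes of types $(0,4)$ and
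$(1,1)$ are connected. Lemma~\ref{lkill} now supplies the finite sets of
relations required in \ref{subM}.

Let $\Si$ have type $(0,5)$ or $(1,2)$. We claim that $\Mst(\Si)$ is
simply-connected. Adding cells of dimension $\ge3$ on levels $0$ and $1$
does not change the $2$-skeleton, so we may assume that the complex is
contractible on those levels. By Proposition~\ref{pbd}, $\bd\Mst(\Si)$ is
connected and has the same fundamental group as $\C(\Si)$.

Hatcher \cite{Ha} proved that his complex of pants decompositions is
simply-connected. On our two surfaces, that complex consists of the
$2$-cells (5A), respectively (6AS), attached to a union of contractible
Farey complexes, one for each curve $c$. Two of these Farey complexes
meet in one vertex if the curves are disjoint, and do not meet otherwise.
So their union is homotopy equivalent to its nerve $\C(\Si)$, and
$\pi_1(\C(\Si))$ is normally generated by the loops that the cycles (5A),
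respectively (6AS), trace in the nerve. By Proposition~\ref{pbd}(3), our
simple relations kill precisely these loops. This proves the claim.

\subsection{Finishing the proof}
We have shown that $\Mst$ satisfies condition (a) with $k=1$ on the types
with $\nu\le2$. It satisfies (b) on all other types. Let $\M^\infty$ be
the extension given by Theorem~\ref{text}. Its simple $k$-cells lie on
types with $\nu\le k$. There are finitely many such types, and each
carries finitely many orbits. This proves the first part of Main
Theorem~\ref{tA}. Choosing smallest generating sets gives the second
assertion of Main Theorem~\ref{tB}(1).

Now let $\LL$ be $(k-1)$-connected and let $\nu=\nu(\Si)\le k$. By
Theorem~\ref{text}, we can make $\LL$ contractible without changing its
cells of dimension $\le k$. Let $F_*$ be the cellular chain complex of
the pair $(\LL(\Si),\bd\LL(\Si))$. By (L2), $F_i$ is a free
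$\Z\Ga(\Si)$-module with one generator for each orbit of simple
$i$-cells. By Proposition~\ref{pbd},
\[
H_i(F_*)=0\quad(i<\nu),\qquad H_\nu(F_*)=\St(\Si).
\]
The complex $F_*$ is free, bounded below and exact in degrees $<\nu$, so
the $\nu$-cycles form a direct summand of $F_\nu$. Hence $F_\nu$ maps
onto $\St(\Si)$, and there are at least $r(g,n)\ge1$ orbits of simple
$\nu$-cells. This completes the proof of Main Theorems~\ref{tA}
and~\ref{tB}(1).\qed

\section{The lowest cells}\label{sgen}

In this section and the next, $g\ge1$ and $n\ge1$. We shrink the boundary
circles to points, obtaining a closed surface $S$ with a set $V$ of $n$
marked points. The group $\Ga(\Si)$ acts on the curve complex $\C(S,V)$
through its quotient $\Mod(S,V)$, which may permute $V$.

A \emph{one-face graph} is a graph $\al\subset S$ with vertex set $V$,
with no vertex of valence one, such that $S\setminus\al$ is an open disc.
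We identify $\al$ with its set of edges. There are $2g+n-1=\nu+1$ of
them, where $\nu=\nu(g,n)$. For $\be\subset\al$, let $N(\be)$ be a
regular neighborhood of the union of the closed edges in $\be$.

\begin{lemma}\label{less}
If $\emptyset\ne\be\subsetneq\al$, then every boundary curve of $N(\be)$
is essential.
\end{lemma}

\begin{proof}
Suppose that one of them bounds a disc $D$ with at most one marked point.
An edge inside $D$ would be a separating loop, which is impossible
because $S\setminus\al$ is connected. So $D$ is a component of the
closure of $S\setminus N(\be)$. This set is connected, since
$S\setminus\al$ is dense in $S\setminus\be$, and therefore equals $D$.

Thus $\be$ has one face and either $n$ or $n-1$ vertices, so it has
$2g+n-1$ or $2g+n-2$ edges. In the first case $\be=\al$. In the second,
the missing vertex is joined to $\be$ by the only missing edge and has
valence one in $\al$. Both cases are excluded.
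\end{proof}

\subsection{The sphere of a one-face graph}
Let $\C_\be\subset\C(S,V)$ be the full subcomplex spanned by the curves
that can be isotoped into $N(\be)$. It increases with $\be$. By
Lemma~\ref{less} it is a cone, with any boundary curve of $N(\be)$ as
apex. Let $\Delta^\al$ be the simplex whose vertices are the edges of
$\al$. By the carrier lemma, there is a map
\[
s_\al\colon S^{\nu-1}=\bd\Delta^\al\longrightarrow\C(S,V),
\]
unique up to homotopy, that sends each face $\Delta^\be$ into $\C_\be$.
Concretely, send the barycenter of $\Delta^\be$ to a boundary curve of
$N(\be)$ and extend linearly. This is Harer's map from arcs to curves
\cite[Theorem~3.4]{H}. We write $[\al]\in\St(S,V)$ for its class, which
is defined up to sign.

For $n=1$, Broaddus \cite[\S4]{Br} proved that $\St(S,V)$ is generated by
the class of a single one-face graph $\al_0$. It consists of $2g$ loops
$a_1,\dots,a_{2g}$ linked in a chain. Let $\al(m_1,\dots,m_{2g})$ be the
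one-face graph obtained from $\al_0$ by placing $m_i\ge0$ new marked
points in the interior of $a_i$.

\begin{theorem}\label{tgen}
The Steinberg module of a surface of type $(g,n)$ is generated by the
classes
\[
[\al(m_1,\dots,m_{2g})],\qquad m_1+\dots+m_{2g}=n-1 .
\]
\end{theorem}

There are $\binom{n+2g-2}{2g-1}$ such classes, so this gives the upper
bound in Main Theorem~\ref{tB}. We prove the theorem by adding the marked
points one at a time.

\subsection{Adding a marked point}
Let $p\in S\setminus V$ and $V'=V\cup\{p\}$. Let $\A$ be the discrete set
of isotopy classes of simple arcs from $p$ to a point of $V$. Define a
simplicial map to the join,
\[
\Phi\colon\C(S,V')\longrightarrow\A*\C(S,V),
\]
as follows. The boundary of a neighborhood of an arc in $\A$ is sent to
that arc. Every other curve remains essential when $p$ is forgotten, and
is sent to itself. The map $\Phi$ is a homotopy equivalence
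\cite[Theorem~B and \S4.1]{BBP}, a result that goes back to Harer. Thus
\begin{equation}\label{etensor}
\Phi_*\colon\St(S,V')\xrightarrow{\ \sim\ }\Ht_0(\A)\otimes\St(S,V).
\end{equation}

\begin{lemma}\label{lsub}
Let $\al$ be a one-face graph on $(S,V)$ with an edge $a$ that passes
through $p$. Let $\al'$ be the one-face graph on $(S,V')$ obtained by
dividing $a$ into its halves $a',a''\in\A$. Then
\[
\Phi_*[\al']=\pm(a'-a'')\otimes[\al].
\]
\end{lemma}

\begin{proof}
Subdivide $\bd\Delta^{\al'}$ stellarly at the midpoint of the edge
$\{a',a''\}$, and call the new vertex $a$. The result is the join
$\{a',a''\}*\bd\Delta^\al$, in which $a'$ and $a''$ are not adjacent. Its
simplices are the nonempty sets $e\cup\be$, where $e$ is $\emptyset$,
$\{a'\}$ or $\{a''\}$, and $\be\subsetneq\al$. Assign to such a simplex
the subcomplex
\[
\A*\C_\be\quad\text{if }\be\ne\emptyset,\qquad\qquad
e\quad\text{if }\be=\emptyset .
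\]
These subcomplexes are contractible and increase with the simplex. They
carry the map $\mathrm{id}*s_\al$, whose class is
$\pm(a'-a'')\otimes[\al]$.

They also carry $\Phi\circ s_{\al'}$. Indeed, the simplex $e\cup\be$ lies
in the face $\Delta^{\be'}$, where $\be'$ is obtained from $e\cup\be$ by
replacing $a$, if it occurs, with $a',a''$. If $\be=\emptyset$, the only
essential curve in $N(\be')$ is its boundary, and $\Phi$ sends it to $e$.
If $\be\ne\emptyset$, then after forgetting $p$ the surface $N(\be')$ is
isotopic to $N(\be)$, possibly together with a disc around one point of
$V$. Hence $\Phi(\C_{\be'})\subset\A*\C_\be$. By the carrier lemma, the
two maps are homotopic.
\end{proof}

\subsection{Proof of Theorem~\ref{tgen}}
We first describe $\A$. Let $U$ be the universal cover of $S\setminus V$,
with a base point $\tilde p$ over $p$. Lifting arcs from $\tilde p$ maps
$\A$ to the set of cusps of $U$. This map intertwines the point-pushing
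action of $\pi=\pi_1(S\setminus V,p)$ with the deck action, and we claim
that it is bijective.

Fix $q\in V$. The pure mapping class group of $(S,V')$ is transitive on
the arcs from $p$ to $q$. The stabilizer of one arc maps onto the pure
mapping class group of $(S,V)$. The kernel of this map is generated by
the twist around the arc, which is the push of $p$ around $q$. By the
Birman exact sequence \cite[\S4.2]{FM}, $\pi$ is therefore transitive on
these arcs, and the stabilizer is generated by a loop around $q$. The
same is true for the cusps over $q$, which proves the claim.

Now let $\al$ be a one-face graph on $(S,V)$, and let $\tilde a$ be any
lift of an edge $a$. An isotopy of $S$ fixing $V$ moves $\al$ so that
$\tilde a$ passes through $\tilde p$. This does not change $[\al]$, and
the halves $a',a''$ then correspond to the two cusps at the ends of
$\tilde a$. The lifts of the edges cut $U$ into ideal polygons, so any
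two cusps are joined by a chain of lifts. Hence the differences $a'-a''$
obtained in this way span $\Ht_0(\A)$.

By Lemma~\ref{lsub}, $\Ht_0(\A)\otimes[\al]$ is therefore spanned by the
classes $\Phi_*[\al']$, where $\al'$ runs over the subdivisions at $p$ of
graphs isotopic to $\al$. By \eqref{etensor}, if a family of one-face
graphs spans $\St(S,V)$ over $\Z$, then such subdivisions span
$\St(S,V')$. Start with the orbit of $\al_0$ and repeat $n-1$ times.
Every graph obtained is homeomorphic, together with the surface, to some
$\al(m_1,\dots,m_{2g})$.\qed

\begin{example}
The types with $\nu=3$ are $(0,6)$, $(1,3)$, $(2,0)$ and $(2,1)$; the
last has level $4$. On $(0,6)$, $(2,0)$ and $(2,1)$, a single simple
$3$-cell is enough, attached along the associahedral sphere of
\cite{BBM}. On $(1,3)$ two are enough, attached along the spheres of
$\al(2,0)$ and $\al(1,1)$, because a quarter turn of the torus identifies
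$\al(0,2)$ with $\al(2,0)$. In each case Proposition~\ref{pbd} determines
the attaching map up to homotopy.
\end{example}

\section{The lower bound}\label{slow}

We bound $r(g,n)$ by computing the coinvariants of the Steinberg module,
modulo $2$, under a subgroup whose index does not depend on $n$.

Let $\Lambda\subset\Mod(S)$ be the kernel of the action on $H_1(S;\Z/4)$.
It is torsion-free and has a finite classifying space. Its cohomological
dimension is $d=4g-5$ for $g\ge2$ \cite{H}, and $d=1$ for $g=1$. Put
\[
h=\dim H^d(\Lambda;\F),\qquad c_g=h/[\Mod(S):\Lambda].
\]
For $g\ge2$, Fullarton and Putman \cite{FP} proved that
$H^d(\Lambda;\mathbb Q)\ne0$, so $h>0$. For $g=1$, the group $\Lambda$ is
free of rank $5$ and has index $48$, so $c_1=5/48$.

Let $\Conf_n(S)$ be the space of unordered configurations of $n$ points,
and let $S^\circ$ be $S$ with one point removed. The spaces $\Conf_n(S)$
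and $\Conf_n(S^\circ)$ are aspherical manifolds. By the Fadell--Neuwirth
fibrations and Serre's theorem on subgroups of finite index, their
fundamental groups have cohomological dimension at most $n+1$ and $n$,
respectively.

\begin{lemma}\label{lW}
The space $W=H^{n+1}(\Conf_n(S);\F)$ has dimension
$\binom{n+2g-2}{2g-1}$, and $\Lambda$ acts on it trivially.
\end{lemma}

\begin{proof}
The calculation of B\"odigheimer, Cohen and Taylor \cite{BCT} gives
\[
\sum_{n,i}\dim H_i(\Conf_n(S);\F)\,x^nt^i=
\frac{1+xt^2}{(1-xt)^{2g}}\prod_{j\ge0}\frac1{1-x^{2^j}t^{2^j-1}} .
\]
A term $x^nt^{n+1}$ must use $xt^2$ and no nontrivial term of the
infinite product. So $\dim W$ is the coefficient of $y^{n-1}$ in
$(1-y)^{-2g}$, as claimed.

The configurations that contain the removed point form a closed
submanifold $\Conf_{n-1}(S^\circ)\subset\Conf_n(S)$ of codimension two,
with complement $\Conf_n(S^\circ)$. The Gysin sequence
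\[
H^{n-1}(\Conf_{n-1}(S^\circ);\F)\to W\to
H^{n+1}(\Conf_n(S^\circ);\F)=0
\]
is equivariant for diffeomorphisms that fix a disc around that point.
Bianchi \cite{Bi} proved that such diffeomorphisms act on
$H_*(\Conf_m(S^\circ);\F)$ through their action on $H_1(S;\F)$, for every
$m$. Each element of $\Lambda$ is represented by one of them and acts
trivially on $H_1(S;\F)$.
\end{proof}

Let $G\subset\Mod(S,V)$ be the preimage of $\Lambda$. Its index is
$[\Mod(S):\Lambda]$.

\begin{proposition}\label{pcoinv}
The space of coinvariants $(\St(S,V)\otimes\F)_G$ has dimension
$h\binom{n+2g-2}{2g-1}$.
\end{proposition}

\begin{proof}
We use an extension
\begin{equation}\label{eext}
1\to\pi_1\Conf_n(S)\to E\to\Lambda\to1 .
\end{equation}
For $g\ge2$, take $E=G$; this is the Birman sequence. For $g=1$, the
group $\Lambda$ acts linearly on the torus, and we let $E$ be the
fundamental group of the Borel construction of its action on
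$\Conf_n(S)$. The homeomorphism group of the torus is homotopy equivalent
to $S\rtimes SL_2(\Z)$, so in this case $E$ is an extension of $G$ by
$\pi_1(S)=\Z^2$.

In both cases $E$ has type $FP$ and cohomological dimension at most
$e=d+n+1$. Therefore (see \cite[VIII.6]{Bro})
\[
H^e(E;\F)=H^e(E;\F E)\otimes_{\F E}\F .
\]
By Harer's duality theorem \cite[Theorem~4.1]{H}, the $G$-module
$H^i(G;\F G)$ is $\St(S,V)\otimes\F$ for $i=4g-4+n$, and vanishes for all
other $i$. This holds even if $G$ has torsion, since it is
Poincar\'e--Lefschetz duality on the bordification of Teichm\"uller
space, on which $G$ acts properly and cocompactly.

For $g\ge2$ we have $e=4g-4+n$. For $g=1$ we have $e=n+2$, and
$H^*(\Z^2;\F E)$ is $\F G$, concentrated in degree two. So the
Hochschild--Serre spectral sequence gives $H^e(E;\F E)=H^n(G;\F G)$. In
both cases we conclude that
\[
(\St(S,V)\otimes\F)_G\cong H^e(E;\F).
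\]
On the other hand, the top corner of the spectral sequence of
\eqref{eext} gives $H^e(E;\F)=H^d(\Lambda;W)$. By Lemma~\ref{lW}, this is
$H^d(\Lambda;\F)\otimes W$.
\end{proof}

\subsection{Finishing the proof}
Over $\Z G$, the module $\St(S,V)$ is generated by
$r(g,n)\,[\Mod(S):\Lambda]$ elements. So this number is at least the
dimension found in Proposition~\ref{pcoinv}, which is the lower bound in
Main Theorem~\ref{tB}(2).\qed

\medskip
For example, the Steinberg module of a torus with $n\ge10$ holes is not
cyclic.

\section{Proof of the main theorem for arbitrary cuts}\label{sunst}

We now use the conventions of \ref{subunst}. Induction on the level is no
longer available for the construction, because gluing in a disc lowers
the level. We will use induction on the dimension instead.

\subsection{Adding cells}\label{subadd}
The group $K_C$ still acts freely on products of simple cells. To see
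this, let $\Si$ be connected and let $\varphi\in K_C$ fix such a product.
If $\varphi$ preserves one piece, it is trivial on that piece by (L2),
and so it preserves the neighboring pieces. It is therefore enough to
find one preserved piece. If $\Si$ has boundary, take a piece that meets
the boundary. If $\Si$ is closed, it has genus $\ge2$. A homeomorphism
isotopic to the identity then preserves each essential cut and its two
sides, since it preserves isotopy classes and the order of parallel cuts.
Take a piece next to an essential cut or, if there is no such cut, the
unique piece of positive genus.

Consequently we may add to an unrestricted Lego complex any free orbits
of simple $m$-cells, with arbitrary attaching maps to the
$(m-1)$-skeleton. The enlarged complexes are built one skeleton at a
time, with one cell for each isotopy class of $C$ and each $K_C$-orbit of
products of simple cells, attached by means of $\gamma_C$. The
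$(m-1)$-skeleta do not change.

\begin{proposition}\label{punst}
Let $k\ge1$, and call a connected surface \emph{small} if it has genus
zero or satisfies $\nu\le k+1$. Let $\LL$ be an unrestricted Lego complex
whose simple cells all lie on small surfaces. If $\LL(\Si)$ is
$k$-connected for all small $\Si$, then it is $k$-connected for all
$\Si$.
\end{proposition}

\begin{proof}
Let $\Si$ be connected, of type $(g,n)$, and not small; we use induction
on its level. Every cell of $\LL(\Si)$ has an essential cut. Otherwise
one of its pieces would have type $(g,n')$ with $n'\ge n$, and such a
piece is not small.

Let $E$ run over the isotopy classes of nonempty families of disjoint
essential cuts, with parallel cuts allowed. The group $K_E\cong\Z^E$ is
generated by sliding the chosen points around the cuts, and by
\ref{subadd} it acts freely on the cells of $\LL(\Si_E)$. Put
$Y_E=\LL(\Si_E)/K_E$. A cell of $Y_E$ is a cell of $\LL(\Si)$ together
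with a subfamily of its cuts that is isotopic to $E$. Forgetting cuts
from the subfamily gives face maps, along which we glue
\[
Y=\Bigl(\bigsqcup_E Y_E\times\Delta^E\Bigr)\big/\!\sim .
\]
Over an open cell, the map $Y\to\LL(\Si)$ is a product, whose fiber is
the nonempty simplex spanned by the essential cuts of that cell. So this
map is a homotopy equivalence.

The components of $\Si_E$ are annuli or have lower level than $\Si$, so
$\LL(\Si_E)$ is $k$-connected. Thus $\pi_1(Y_E)=\Z^E$, and
$\pi_i(Y_E)=0$ for $2\le i\le k$. As in the proof of
Proposition~\ref{pbd}, choose for each curve $c$ a map $Y_c\to S^1$ that
is an isomorphism on $\pi_1$. Composing with the face maps, we get
$(k+1)$-connected maps $Y_E\to(S^1)^E$ that commute with the faces. They
give a $(k+1)$-connected map
\[
Y\longrightarrow J^+=\Bigl(\bigsqcup_E(S^1)^E\times\Delta^E\Bigr)
\big/\!\sim .
\]
Group the cuts of $E$ by isotopy class, and order parallel cuts by a
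fixed choice of side. This shows that $J^+$ is obtained from $\C(\Si)$ by
replacing each vertex with the space
\[
Q=\Bigl(\bigsqcup_{j\ge0}(S^1)^{j+1}\times\Delta^j\Bigr)\big/\!\sim ,
\]
whose face maps omit a coordinate, and each simplex with a join of copies
of $Q$. The space $Q$ is contractible, because inserting the base point
of $S^1$ as a new first coordinate gives a contraction. Hence
$J^+\simeq\C(\Si)$. Since $\nu(\Si)-2\ge k$, this complex is
$k$-connected by Theorem~\ref{tharer}.
\end{proof}

\subsection{Finishing the proof}
Let $\LL^2$ be the unrestricted Lego complex generated by the simple
cells of $\M$. It is $1$-connected by the main theorem of \cite{BK}.
Suppose that $k\ge2$, and that $\LL^k$ is $(k-1)$-connected and has all
its simple cells on surfaces with $g=0$ or $\nu\le k$. On each type with
$g=0$ or $\nu\le k+1$, add free orbits of simple $(k+1)$-cells that kill
$\pi_k$, and call the result $\LL^{k+1}$. All the new cells, simple or
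not, have dimension $\ge k+1$. So $\LL^{k+1}$ is $k$-connected on these
types, and hence on all types by Proposition~\ref{punst}. The union of
the $\LL^k$ is contractible and has $2$-skeleton $\M$. This proves Main
Theorem~\ref{tC}.\qed

\begin{thebibliography}{BBM}

\bibitem[BK]{BK} B.~Bakalov and A.~Kirillov, Jr., \emph{On the
Lego--Teichm\"uller game}, Transform. Groups \textbf{5} (2000), 207--244.
Section numbers refer to the 1998 preprint, arXiv:math/9809057.

\bibitem[BR]{BR} L.~Basualdo Bonatto and M.~Robertson, \emph{Galois
actions on surfaces and a higher genus Grothendieck--Teichm\"uller
group}, arXiv:2606.01466.

\bibitem[BP]{BP} S.~Benvenuti and R.~Piergallini, \emph{The complex of
pant decompositions of a surface}, Topology Appl. \textbf{156} (2008),
399--419.

\bibitem[Bi]{Bi} A.~Bianchi, \emph{Splitting of the homology of the
punctured mapping class group}, J. Topol. \textbf{13} (2020);
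arXiv:1903.06065.

\bibitem[BBM]{BBM} J.~Birman, N.~Broaddus and W.~Menasco, \emph{Finite
rigid sets and homologically non-trivial spheres in the curve complex of
a surface}, J. Topol. Anal. \textbf{7} (2015); arXiv:1311.7646.

\bibitem[BCT]{BCT} C.-F.~B\"odigheimer, F.~Cohen and L.~Taylor, \emph{On
the homology of configuration spaces}, Topology \textbf{28} (1989),
111--123.

\bibitem[BBP]{BBP} T.~Brendle, N.~Broaddus and A.~Putman, \emph{The
high-dimensional cohomology of the moduli space of curves with level
structures II: punctures and boundary}, arXiv:2003.10913.

\bibitem[Br]{Br} N.~Broaddus, \emph{Homology of the curve complex and the
Steinberg module of the mapping class group}, Duke Math. J. \textbf{161}
(2012), 1943--1969.

\bibitem[Bro]{Bro} K.~S.~Brown, \emph{Cohomology of groups}, Springer,
1982.

\bibitem[FM]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class
groups}, Princeton University Press, 2012.

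\bibitem[FP]{FP} N.~Fullarton and A.~Putman, \emph{The high-dimensional
cohomology of the moduli space of curves with level structures}, J. Eur.
Math. Soc. \textbf{22} (2020); arXiv:1610.03768.

\bibitem[FG]{FG} L.~Funar and R.~Gelca, \emph{On the groupoid of
transformations of rigid structures on surfaces}, J. Math. Sci. Univ.
Tokyo \textbf{6} (1999), 599--646.

\bibitem[G]{G} A.~Grothendieck, \emph{Esquisse d'un programme} (1984),
in: Geometric Galois actions 1, Cambridge University Press, 1997.

\bibitem[H]{H} J.~Harer, \emph{The virtual cohomological dimension of the
mapping class group of an orientable surface}, Invent. Math. \textbf{84}
(1986), 157--176.

\bibitem[Ha]{Ha} A.~Hatcher, \emph{Pants decompositions of surfaces},
arXiv:math/9906084.

\bibitem[HLS]{HLS} A.~Hatcher, P.~Lochak and L.~Schneps, \emph{On the
Teichm\"uller tower of mapping class groups}, J. Reine Angew. Math.
\textbf{521} (2000), 1--24.

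\bibitem[HT]{HT} A.~Hatcher and W.~Thurston, \emph{A presentation for the
mapping class group of a closed orientable surface}, Topology \textbf{19}
(1980), 221--237.

\bibitem[MS]{MS} G.~Moore and N.~Seiberg, \emph{Classical and quantum
conformal field theory}, Comm. Math. Phys. \textbf{123} (1989), 177--254.

\bibitem[S]{S} J.~Steinebrunner, \emph{$2$-dimensional TFTs via modular
$\infty$-operads}, arXiv:2506.22104.

\end{thebibliography}

\end{document}
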